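\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\G}{\overline G}
\newcommand{\Z}{\overline Z}
\newcommand{\hh}{\hat h}
\renewcommand{\P}{\mathbb P}

\title{Recursive Pair Substitution on a Finite Sample:\\ a Square Root Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetto, Caglioti and Gabrielli proved that non sequential recursive pair substitution (NSRPS) makes an ergodic source asymptotically Markov. They asked how fast the number $N$ of substitutions may grow with the length $L$ of the sample. We show that the resulting entropy estimate is consistent for every ergodic source when $N\to\infty$ and $N\le L^{1/2+o(1)}$. If the pairs are chosen by their frequencies in the source, the exponent $1/2$ is optimal for every weak Bernoulli source of positive entropy. If they are chosen from the sample, it is optimal for an explicit ergodic source, and we find the exact worst-case bias beyond it. For conditional entropies of order $k\ge1$ the critical exponent is $1/(k+1)$.
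\end{abstract}

\section{Introduction}

The NSRPS method goes back to Ebeling and Jim\'enez-Monta\~no \cite{EJ} and was developed as an entropy estimator by Grassberger \cite{G}. The same procedure is known as Re-Pair and as byte-pair encoding. At each step one takes a pair of symbols with the largest number of non-overlapping occurrences and replaces it by a new symbol. For instance, $01\to2$ and then $21\to3$ give
$$0110010110\ \longrightarrow\ 2102210\ \longrightarrow\ 30230,$$
and cut the initial string as $011|0|01|011|0$.

Let $\mu$ be an ergodic source of entropy $h$. After $N$ substitutions we have a new source $\mu_N$, whose symbols stand for $\Z_N$ letters on average. The main theorem of Benedetto, Caglioti and Gabrielli \cite{BCG} says that
\begin{equation}\label{bcg}
h_1(\mu_N)/\Z_N\to h\qquad\text{whenever}\qquad \Z_N\to\infty ,
\end{equation}
where $h_1$ is the entropy of a symbol given the preceding one. In applications $\mu_N$ is replaced by the empirical measure obtained from $L$ letters. With too few substitutions the estimate misses the memory of the source, and with too many the pairs are undersampled. The admissible growth of $N$ with $L$ is left as a question in \cite[Section 6]{BCG}.

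Calcagnile, Galatolo and Menconi \cite{CGM} proved convergence in the iterated limit, first $L\to\infty$ and then $N\to\infty$. They pointed out that NSRPS lacks an analogue of the Ornstein--Weiss theorem, which allows blocks of length up to $(\log L)/h$ in the usual block estimate (see \cite[Theorem II.3.5]{S}). Later work concerns mostly compression and prediction. Navarro and Russo \cite{NR} and Ga\'nczorz \cite{Ga} bound the output of Re-Pair by empirical entropies. In particular \cite{Ga} shows that Re-Pair stopped after at most about $L^c$ steps, $c<1$, reaches the entropy when its symbols are coded independently; this essentially settles the estimate of order zero. Rajaraman, Jiao and Ramchandran \cite{RJR} prove related bounds for Markov sources and a variant of the algorithm. Avalos and Can \cite{AC} derive approximate flow equations for infinite samples.

For the estimate of order one, a count of parameters suggests the condition $N^2\ll L$, as for a Markov chain with $N$ states \cite{Han}. This count does not show that the condition is necessary, because the symbols created by NSRPS need not be close to equidistributed. Elementary bounds only place the length of a typical pair between $(\log N)/h$ and $2(\log N)/h$. The number of pairs that matter could thus be anywhere between $N$ and $N^2$.

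We prove three facts about the empirical estimate $\hh_k$ of order $k$ after $N\approx L^\beta$ substitutions, $0<\beta<1$.

First, for every ergodic source, $\hh_k$ lies asymptotically between $h\min\{1,1/\beta-k\}$ and $h$. The substitutions may depend on the sample in any way, provided that the shortening diverges. Hence for $k\ge1$ the estimate is consistent up to and including $\beta=1/(k+1)$. This statement contains (\ref{bcg}).

Second, for the greedy substitutions considered in \cite{BCG}, consistency fails for every $\beta>1/(k+1)$ and \emph{every} weak Bernoulli source of positive entropy, including a fair coin. This is the main result. Its proof shows that NSRPS must produce many consecutive symbols of nearly maximal length. Otherwise the cuts would be a local function of the text, and Ramsey's theorem forbids a local function from spacing them as regularly as NSRPS does.

Third, there is an explicit ergodic source on which NSRPS, run on the sample itself, attains the lower bound above for all $k$ and $\beta$.

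Section 2 gives the notation and the results on cuts, and Section 3 states two inequalities for empirical entropies. Section 4 contains the main theorems, Section 5 the extremal example and Section 6 some remarks. The statements of Sections 2 and 3 are proved in Sections 7 and 8.

\section{How pair substitutions cut strings and sources}

\subsection{Strings}

Let $A=A_0$ be a finite alphabet, whose elements we call \emph{letters}. A \emph{list} is a sequence of rules $a_nb_n\to\alpha_n$, with $a_n,b_n\in A_{n-1}$, $\alpha_n\notin A_{n-1}$ and $A_n=A_{n-1}\cup\{\alpha_n\}$. A rule acts by scanning a string from the left and replacing the occurrences of its pair. We write $\G_N$ for the result of the first $N$ rules, and $S(z)$ for the expansion into letters of a string $z$ of symbols.

The \emph{cut} $i$ lies between the letters $w_i$ and $w_{i+1}$. For an interval of cuts $I=[i,j]$ we put $w_I=w_{i+1}^j$. If $w$ has length $L$, let $B_N(w)\subseteq[0,L]$ be the set of cuts that delimit the symbols of $\G_Nw$, including $0$ and $L$. These sets decrease with $N$.

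The next two lemmas are versions of known facts; see \cite{BM} and \cite{Ch} respectively.

\begin{lemma}\label{restr}
If $i<j$ belong to $B_N(w)$, the symbols of $\G_Nw$ between these cuts form the string $\G_N(w_{[i,j]})$. In particular, a block of consecutive symbols is determined by its expansion.
\end{lemma}

\begin{lemma}\label{factors}
Let $F_{N,n}$ be the set of words of length $n$ that occur in some power $S(a)^p$, with $a\in A_N$ and $p\ge1$. Then $|F_{N,n}|\le2n|A_N|$.
\end{lemma}

\subsection{Measures}

Throughout, $\mu$ is a stationary ergodic measure on $A^{\mathbb Z}$ with entropy $h$, and $\P$ refers to a sequence $x$ with law $\mu$. Logarithms are in base 2. For a fixed list and fixed $N$, almost surely $L/|\G_Nx_1^L|\to\Z_N$, and the block frequencies of $\G_Nx_1^L$ converge to those of a measure $\mu_N$ \cite[Section 2]{BCG}.

If $h>0$, almost every $x$ has no periodic half-line, so all runs of equal symbols are finite at every step. The rules then act on the two-sided sequence, a rule $aa\to\alpha$ acting on each maximal run from its left end. We obtain sets $B_N(x)\subseteq\mathbb Z$ which are unbounded in both directions and commute with the shift. Lemma \ref{restr} holds for them too. The effect of truncating $x$ is controlled by the following lemma, similar to the lookahead bound of \cite{BM}.

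\begin{lemma}\label{ends}
Let $h>0$. For almost every $x$ and all $L,N$ there is an interval $I\subseteq[0,L]$, possibly empty, on which $B_N(x_1^L)$ and $B_N(x)$ coincide, and such that the letters of $x_1^L$ outside $x_I$ form at most $4N$ stretches of the type $S(a)^p$, $a\in A_N$.
\end{lemma}

There are two greedy lists. The \emph{NSRPS list of a word} $w$ takes at step $n$ a pair with the largest number of non-overlapping occurrences in $\G_{n-1}w$. The \emph{NSRPS list of $\mu$} takes a pair with the largest frequency of non-overlapping occurrences under $\mu_{n-1}$; for this list $\Z_N\to\infty$ \cite[Theorem 4.1]{BCG}. Ties are broken arbitrarily. Once a word has become a single symbol, further steps leave it unchanged.

\begin{lemma}\label{greedy}
(a) For the NSRPS list of $w\in A^L$, each pair occurs at most $2L/N$ times in $\G_Nw$. For the NSRPS list of $\mu$, with $h>0$, a given pair of $\G_Nx$ begins at a given cut with probability at most $2/N$.

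(b) Let $N(L)\to\infty$. Then almost surely $|\G_{N(L)}x_1^L|=o(L)$, both for the NSRPS lists of the samples $x_1^L$ and for any fixed list with $\Z_N\to\infty$.
\end{lemma}

The natural unit of length after $N$ steps is
$$\ell_N=\frac{\log N}{h}.$$
Typically, single symbols are not much longer than $\ell_N$ and pairs are not much shorter.

\begin{lemma}\label{lengths}
Let $h>0$, use the NSRPS list of $\mu$, and let $n\sim\lambda\ell_N$ as $N\to\infty$.

(a) If $0<\lambda<1$, then $\P(|B_N(x)\cap[0,n]|\ge3)\to0$.

(b) If $\lambda>1$, then $\P(x_1^n\in F_{N,n})\to0$.
\end{lemma}

Let $\omega(g)$ be the total variation distance between the joint law of $x_{-\infty}^0$ and $x_{g+1}^{\infty}$ and the product of their laws. The source is \emph{weak Bernoulli} if $\omega(g)\to0$. Independent sources, mixing Markov chains and functions of mixing Markov chains have this property \cite{S}. For these sources the upper bound on lengths is nearly attained by any number of consecutive symbols.

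\begin{theo}\label{long}
Let $\mu$ be weak Bernoulli with $h>0$, and use the NSRPS list of $\mu$. For every $k\ge0$ and $0<\lambda<k+1$,
$$\limsup_{N\to\infty}\ \P\big(|B_N(x)\cap(0,\lambda\ell_N]|\le k\big)>0 .$$
\end{theo}

\section{How pair substitutions act on empirical entropies}

For a stationary measure let $H_k$ be the $k$-block entropy, with $H_0=0$, and let $h_k=H_{k+1}-H_k$. The numbers $h_k$ do not increase, so $h_k\le H_{k+1}/(k+1)$.

Given a list, write $\G_Nx_1^L=y_1^m$, and let $\hat\nu$ be the stationary measure carried by the periodic repetition of $y_1^m$. The estimate of order $k$ is
$$\hh_k=\hh_k(L,N)=\frac mL\,h_k(\hat\nu).$$
Thus blocks are counted cyclically. Omitting the $k$ blocks that wrap around changes $\hh_k$ by $O(L^{-1}\log L)$, so $\hh_1$ is equivalent to the estimate of \cite{BCG,CGM}.

For the upper bound, fix $r\geq0$ and a strictly positive transition kernel $p(a|u)$, with $a\in A$ and $u\in A^r$. For a set $W$ of positions put
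$$\Phi(W)=-\sum_{i\in W}\log p(x_i|x_{i-r}^{i-1}),\qquad \bar\phi=\int\Phi(\{0\})\,d\mu .$$
We always have $\bar\phi\ge h$. We can make $\bar\phi$ arbitrarily close to $h$ by taking $r$ large and $p$ close to the conditional probabilities of $\mu$.

\begin{prop}\label{upper}
Let $\gamma>0$. Suppose that $\{1,\dots,L\}$ contains $t\ge0$ disjoint intervals $W$, each meeting at most $k+1$ symbols of $y_1^m$ and satisfying $\Phi(W)\ge(1+\gamma)\log L$. Then
$$\hh_k\le\frac{\Phi(\{1,\dots,L\})}L-\frac{\gamma\,t\log L}{(k+1)L}
+\frac mL\Big(1+r\log|A|+2\log\Big(1+\frac Lm\Big)\Big).$$
\end{prop}

For $t=0$ this is Ziv's inequality, in the form given in \cite{Ga}. The negative term measures the loss caused by blocks which are too long to be sampled.

The lower bound interpolates between $\hh_k$ and $\hh_0$.

\begin{prop}\label{lower}
Fix $k\ge0$ and $0<\theta\le1$. Almost every $x$ has the following property. Let $0<\beta<1$ with $\beta(k+\theta)<1$. Let $L\to\infty$ along any sequence, with any lists such that $N\le L^{\beta+o(1)}$ and $m=o(L)$. Then
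$$\liminf\big(\hh_k+(1-\theta)\hh_0\big)\ge h .$$
\end{prop}

\section{The main results}

For $0<\beta<1$ define
$$\theta_k(\beta)=\min\big\{1,\ \max\{0,\ 1/\beta-k\}\big\}.$$

\begin{theo}\label{main1}
Let $\mu$ be ergodic. Almost every $x$ has the following property. Let $L\to\infty$ along any sequence, and for each $L$ take any list of $N(L)$ substitutions, possibly depending on $x$. If $m=o(L)$ and $N(L)\le L^{\beta+o(1)}$, with $0<\beta<1$, then for all $k\ge0$
\begin{equation}\label{sandwich}
\theta_k(\beta)\,h\le\liminf\hh_k\le\limsup\hh_k\le h .
\end{equation}
In particular, for both NSRPS lists and $k\ge1$, we have $\hh_k\to h$ almost surely whenever $N(L)\to\infty$ and $N(L)\le L^{1/(k+1)+o(1)}$.
\end{theo}

\begin{theo}\label{main2}
Let $\mu$ be weak Bernoulli with $h>0$, let $k\ge1$, and use the NSRPS list of $\mu$. For every $\beta>1/(k+1)$ there is $c>0$ such that almost surely
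$$\liminf_{L\to\infty}\ \sup_{N\ge\lfloor L^\beta\rfloor}\hh_k(L,N)\le h-c .$$
Consequently, for $\beta>0$,
$$\hh_k(L,\lfloor L^\beta\rfloor)\to h\ \text{ almost surely}\quad\Longleftrightarrow\quad\beta\le\frac1{k+1}.$$
\end{theo}

\begin{theo}\label{main3}
There is an ergodic source on twelve letters, with $h=1$, with the following property. For the NSRPS lists of the samples, all $k\ge0$ and all $0<\beta<1$,
$$\liminf_{L\to\infty}\hh_k(L,\lfloor L^\beta\rfloor)=\theta_k(\beta)\,h\qquad\text{almost surely.}$$
\end{theo}

The source of Theorem \ref{main3} is constructed in Section 5.

\begin{proof}[Proof of Theorem \ref{main1}]
Take countably many kernels for which $\bar\phi$ approaches $h$. Let $x$ satisfy the ergodic theorem for each of them, and Proposition \ref{lower} for all $k$ and all rational $\theta$. Proposition \ref{upper} with $t=0$ gives $\limsup\hh_k\le h$ for every $k$. If $0<\theta<\theta_k(\beta)$ is rational, then $\beta(k+\theta)<1$, and so
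$$\liminf\hh_k\ge h-(1-\theta)\limsup\hh_0\ge\theta h .$$
Since also $\hh_k\ge0$, this proves (\ref{sandwich}). The last assertion follows from Lemma \ref{greedy}(b) and $\theta_k(1/(k+1))=1$.
\end{proof}

\noindent{\bf Remark.} Fix a list with $\Z_N\to\infty$. For each $N$ we have $\hh_k(L,N)\to h_k(\mu_N)/\Z_N$ almost surely. Applying the theorem along lengths $L_N$ that grow fast enough, we recover (\ref{bcg}). The case $k=0$ gives $H_1(\mu_N)/\Z_N\to h$, which answers the question on asymptotic independence in \cite[Section 6]{BCG}. That fact can also be deduced from \cite{Ga}.

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $\beta<1$. Choose $\gamma>0$ such that $\lambda=(1+2\gamma)/\beta<k+1$, and note that $\lambda>1$. To each $N$ associate
$$L=\lceil N^{1/\beta}\rceil,\qquad n=\lfloor\lambda\ell_N\rfloor .$$
Then $\lfloor L^\beta\rfloor=N$ and $nh\sim(1+2\gamma)\log L$. Let $D_N(x)$ be the fraction of the indices $0\le i<L$ for which $|B_N(x)\cap(i,i+n]|\le k$. By Theorem \ref{long} there is $\delta>0$ with $\int D_N\,d\mu\ge\delta$ for infinitely many $N$, and we keep only these $N$. Put
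$$2c=\frac{\gamma\delta h}{(k+1)(1+2\gamma)}$$
and fix a kernel with $\bar\phi\le h+c$.

We discard two kinds of indices. The first are those with $\Phi(\{i+1,\dots,i+n\})<(1+\gamma)\log L$. Since $\bar\phi\ge h$, their expected fraction tends to zero by the ergodic theorem.

The second are those for which $[i,i+n]$ is not contained in the interval $I$ of Lemma \ref{ends}. In each stretch of that lemma, all positions but at most $n$ begin a word of $F_{N,n}$. The number of these indices is therefore at most
$$(4N+1)n+\#\{0\le i<L:\ x_{i+1}^{i+n}\in F_{N,n}\},$$
which has expectation $o(L)$ by Lemma \ref{lengths}(b).

Pass to a deterministic subsequence along which the discarded fraction tends to zero almost surely. Shifting $x$ changes $D_N$ by at most $1/L$. Hence $\limsup D_N$, taken along this subsequence, is shift invariant and so almost surely constant. By Fatou's lemma applied to $1-D_N$, the constant is at least $\delta$.

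Almost surely, then, at least $(\delta-o(1))L$ indices are counted by $D_N$ and not discarded, along an infinite sequence of values of $N$. Some residue class modulo $n$ contains $t\ge(\delta-o(1))L/n$ of them. The corresponding intervals $\{i+1,\dots,i+n\}$ are disjoint. Each meets at most $k+1$ symbols of $\G_Nx_1^L$, and hence of $\G_{N'}x_1^L$ for every $N'\ge N$. Proposition \ref{upper} and Lemma \ref{greedy}(b) give
$$\sup_{N'\ge N}\hh_k(L,N')\le\bar\phi-2c+o(1)\le h-c+o(1).$$
The equivalence follows by combining this with Theorem \ref{main1}.
\end{proof}

\section{An extremal example}

We prove Theorem \ref{main3} with a source on which NSRPS is forced to double the length of all symbols, one generation after another.

\subsection{The source}

On $\{0,1\}\times\mathbb Z_3$ consider the substitution
$$\tau(e,c)=(0,c)\,(1,c+e).$$
It is primitive, and its six images are distinct. We use two standard properties of the subshift $\Omega$ of a primitive substitution \cite{Q}. It has a unique invariant measure, which has zero entropy, and block frequencies converge uniformly on $\Omega$. Moreover, every $s\in\Omega$ is a shift of $\tau(s')$ for some $s'\in\Omega$.

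In a sequence of $\Omega$ the first coordinates alternate. Call a pair of consecutive letters \emph{inner} if these coordinates are $0,1$, and \emph{outer} if they are $1,0$. Each letter appears twice among the images of $\tau$, so all letters have frequency $1/6$. Hence each of the six inner pairs has frequency $1/12$.

Let $\pi$ be the law of the difference $D$ among the outer pairs $(1,c)(0,c+D)$. By the symmetry $c\mapsto c+1$, such a pair has frequency $\pi(D)/6$. The outer pair of $\tau(s')$ which lies across the images of $(e,c)$ and $(e',c')$ has difference $c'-c-e$. Half of the pairs of $s'$ are inner, with $e=0$ and with $c'-c$ equally often $0$ and $1$. The others are outer, with $e=1$. Therefore
$$\pi(D)=\tfrac14\,\mathbf 1(D\in\{0,1\})+\tfrac12\,\pi(D+1),$$
which gives $(\pi(0),\pi(1),\pi(2))=(6,5,3)/14$. Every outer pair thus has frequency between $1/28$ and $1/14$, strictly less than $1/12$.

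Let $x_i=(s_i,\varepsilon_i)$, where $s$ has the invariant law on $\Omega$ and the $\varepsilon_i$ are independent fair bits, independent of $s$. This is the product of an ergodic and a mixing process, so it is ergodic, and $h=1$.

\subsection{The action of NSRPS}

Writing $s$ as a shift of $\tau(s^{(1)})$, then $s^{(1)}$ as a shift of $\tau(s^{(2)})$, and so on, we divide $x$ into nested \emph{$j$-blocks} of length $2^j$. A $j$-block is specified by a letter of $s^{(j)}$ and $2^j$ bits, so it has $6\cdot2^{2^j}$ possible values. A pair of consecutive $j$-blocks is inner or outer according to its two letters, and the inner pairs are the $(j+1)$-blocks. Put
$$N_J=\sum_{j=1}^J6\cdot2^{2^j},\qquad L=L_J=\lceil N_J^{1/\beta}\rceil .$$

Fix $0\le j<J$ and a value for a pair of $j$-blocks, and count its occurrences among the complete $j$-blocks of $x_1^L$. The two letters are different, so the possible locations do not overlap. Given $s$, the count is therefore binomial with mean
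$$(f+o(1))\,L\,2^{-j}\,2^{-2^{j+1}}\ \ge\ L^{1-\beta-o(1)},$$
where $f$ is the frequency of the pair of letters. The errors are uniform in $s$ and $j$, and there are $O(N_J)$ counts in all. By the Chernoff bound and the Borel--Cantelli lemma, almost surely for large $J$ every count is within one per cent of its mean. Then, at each level $j<J$, every inner count exceeds $2$ and exceeds every outer count.

We claim that, for $j\le J$, after $N_j$ steps the symbols of the string are exactly the complete $j$-blocks, together with at most one leftover $i$-block at each end for each $i<j$. This holds for $j=0$. Assume it for some $j<J$, and suppose that the subsequent steps have replaced some, but not all, of the inner pairs of level $j$.

Each remaining inner pair has kept its count. Any other pair now present is of one of two kinds. If it contains a leftover of lower level, it occurs at most twice. Otherwise its middle cut is the middle cut of an outer pair of $j$-blocks, whose value it determines, so it occurs no more often than that outer pair. Hence the next step again replaces an inner pair. After $6\cdot2^{2^{j+1}}$ steps all inner pairs have been replaced, which proves the claim.

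For $N=N_J=\lfloor L^\beta\rfloor$ we get $m\le L2^{-J}+2J$, while $\log L\sim2^J/\beta$. Since $\hat\nu$ charges at most $L$ blocks of each length, for every $K$
$$\sum_{k=0}^K\hh_k=\frac mL\,H_{K+1}(\hat\nu)\le\frac mL\log L\le\frac1\beta+o(1).$$
If $K\ge1/\beta$, then $\sum_{k\le K}\theta_k(\beta)=1/\beta$. Theorem \ref{main1} gives $\liminf\hh_k\ge\theta_k(\beta)$ for each $k$, so $\hh_k\to\theta_k(\beta)$ along the lengths $L_J$. The same lower bound holds along all lengths, and Theorem \ref{main3} follows. \qed

\section{Concluding remarks}

Theorem \ref{main1} provides a stopping rule that requires no knowledge of the source: the estimate $\hh_1$ is consistent after $\lfloor\sqrt L\rfloor$ substitutions. So is the estimate given by any data-dependent rule whose number of steps diverges and does not exceed this value. For neither NSRPS list does a larger power of $L$ work for all ergodic sources.

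Two questions remain open. Theorem \ref{long} finds long blocks for infinitely many $N$, and we do not know whether they are present for all large $N$. Also, its proof follows a single list through all scales, whereas the list of the sample changes with $L$. For the list of the sample we have proved that the exponent is optimal over the class of ergodic sources, but not that it is optimal for each weak Bernoulli source.

\section{Technical results on cuts}

\subsection{Proof of Lemmas \ref{restr}--\ref{lengths}}

\begin{proof}[Proof of Lemma \ref{restr}]
By induction it suffices to consider one rule acting on a string $uvu'$. If no replaced pair lies across an end of $v$, the scan enters $v$ at its first symbol. It then makes in $v$ the same replacements as it would on $v$ alone.
\end{proof}

\begin{proof}[Proof of Lemma \ref{factors}]
The case $n=1$ is clear, so let $n\ge2$. An occurrence in $S(a)^p$ either crosses a junction between two copies of $S(a)$, or lies inside one copy. In the second case, descending through the rules, we find that it lies in some $S(\alpha_i)$ and crosses the junction between $S(a_i)$ and $S(b_i)$. In each case the word is determined by a symbol and by the position of the junction in the word.
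\end{proof}

\begin{proof}[Proof of Lemma \ref{ends}]
We maintain an interval, initially $[0,L]$, whose ends are cuts of both parsings. By Lemma \ref{restr} the parsings have the same string of symbols on it. Before each step, divide this string into maximal runs. If there are at most four runs, discard them all and stop.

Otherwise, note that a junction between two runs is erased exactly when its two different neighbours form the substituted pair. It is therefore erased in both parsings or in neither, and two consecutive junctions cannot both be erased. So one of the first two junctions and one of the last two survive, and we take these as the new ends. Each step discards at most four runs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{greedy}]
(a) Let $f_n$ be the number of replacements at step $n$. As in \cite{NR}, we have $f_{n+1}\le f_n$. Indeed, disjoint occurrences of a pair not containing $\alpha_n$ were already present before step $n$, and disjoint occurrences of a pair containing $\alpha_n$ use different copies of $\alpha_n$. Since $\sum f_n\le L$, we get $f_{N+1}\le L/N$. At least half of the occurrences of any pair can be chosen disjoint, which gives the bound. For the list of $\mu$ the same argument applies to densities per letter, with $\sum f_n\le1$.

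(b) For the list of the sample, at most $2L/n$ occurrences of pairs have an expansion longer than $n$. By Lemma \ref{restr}, the other occurrences take at most $n|A|^n$ values. Hence
$$\frac{m-1}L\le\frac2n+\frac{2n|A|^n}N$$
for every $n$, and $m=o(L)$. For a fixed list, $m$ does not increase with $N$, so $\limsup m/L\le1/\Z_{N_0}$ for every $N_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lengths}]
By the Shannon--McMillan theorem there are sets $T_n\subseteq A^n$ with $\mu(T_n)\to1$, on which $\mu(w)=2^{-n(h+o(1))}=N^{-\lambda+o(1)}$ uniformly. In particular $|T_n|\le N^{\lambda+o(1)}$.

(a) Suppose that $x_1^n\in T_n$ and that $[0,n]$ contains three cuts of $B_N(x)$. Then a pair whose expansion occurs in a word of $T_n$ begins at one of $n$ cuts. By Lemma \ref{restr} there are at most $n^2|T_n|$ such pairs. By Lemma \ref{greedy}(a) the probability of this event is at most $2n^3|T_n|/N$, which tends to zero.

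(b) By Lemma \ref{factors}, $\mu(F_{N,n}\cap T_n)\le2n(|A|+N)N^{-\lambda+o(1)}\to0$.
\end{proof}

\subsection{Local functions have constant runs}

Finite-valued block factors of independent variables have constant runs with probability bounded from below; see Alon and Feldheim \cite{AF} and, for the connection with colourings, \cite{HSW}. We recall the standard Ramsey argument and extend the conclusion to long blocks of a weak Bernoulli source.

\begin{lemma}\label{ramsey}
Let $\mu$ be weak Bernoulli and put $X_i=x_{iM+1}^{(i+1)M}$. For all $d,t\ge1$ there is $c>0$ such that, for all large $M$ and every $f:(A^M)^d\to\{0,1\}$,
$$\P\big(f(X_i,\dots,X_{i+d-1})\text{ takes the same value for }i=1,\dots,t\big)\ge c .$$
\end{lemma}

\begin{proof}
First let $U_1,U_2,\dots$ be independent and identically distributed, and let $F$ be a $\{0,1\}$-valued function of $d+1$ variables. By Ramsey's theorem there is $Q=Q(d,t)$ such that every two-colouring of the $(d+1)$-subsets of $\{1,\dots,Q\}$ has a monochromatic set of size $d+t$. Colour $\{i_0<\dots<i_d\}$ by $F(U_{i_0},\dots,U_{i_d})$. All increasing subsequences of length $d+t$ have the same law. A union bound therefore shows that $F(U_i,\dots,U_{i+d})$ is constant for $1\le i\le t$ with probability at least $2c:=\binom Q{d+t}^{-1}$.

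Put $n=d+t-1$. It remains to show that, for large $M$, the law of $(X_i)_{1\le i\le n}$ is within total variation distance $c$ of the law of some sequence $(\Psi(U_i,U_{i+1}))_{1\le i\le n}$.

Fix $g$ with $n\omega(g)\le c/2$, and write $X_i=X_i'X_i''$ with $|X_i''|=g$. Let $\pi_M$ be the conditional law of $X_i''$ given $X_i'$ and $X_{i+1}'$, defined arbitrarily on null conditions. Let $\delta_M$ be its expected distance from the conditional law of $X_i''$ given all the letters outside $X_i''$. By martingale convergence, $\delta_M\to0$. By Jensen's inequality, the bound $\delta_M$ also holds for any intermediate conditioning, in particular on $X_1',\dots,X_{n+1}',X_1'',\dots,X_{i-1}''$.

Now replace $X_n'',\dots,X_1''$, in this order, by conditionally independent samples from $\pi_M$. Each replacement changes the joint law by at most $\delta_M$. Then replace $X_1',\dots,X_{n+1}'$ by independent copies, which changes it by at most $n\omega(g)$. The result has the required form, with $U_i$ consisting of $X_i'$ and an independent uniform variable used to sample from $\pi_M$.
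\end{proof}

\subsection{Proof of Theorem \ref{long}}

Suppose, for a contradiction, that
\begin{equation}\label{hyp}
\P\big(|B_N(x)\cap(0,\lambda\ell_N]|\le k\big)\to0,
\end{equation}
and put $\kappa=(k+1)/\lambda>1$. We show that along a sequence of values of $N$ the cuts are determined, with high probability, by the letters within distance $O(\ell_N)$. This will contradict Lemma \ref{ramsey}.

An \emph{extension} of $x_I$ is any finite word $w=u\,x_I\,v$, with its cuts numbered so that $x_I$ keeps its position. We call $I$ \emph{$N$-rigid} if some cut of $I$ belongs to $B_N(w)$ for every extension $w$. This property depends only on $x_I$, and it passes to larger intervals.

The common cut also belongs to $B_N(x)$. Indeed, the part of $x$ between two distant cuts of $B_N(x)$ is an extension, and Lemma \ref{restr} applies to it. The same lemma gives the following fact.
\begin{quote}
$(*)$ If $J$ contains two $N$-rigid intervals and $w$ is an extension of $x_J$, then $B_N(w)$ and $B_N(x)$ coincide between these two intervals.
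\end{quote}
Let $s_N(r)$ be the probability that $[0,r]$ is not $N$-rigid. It does not increase with $r$. Considering the subintervals $[0,r]$ and $[2r,3r]$, we get
\begin{equation}\label{square}
s_N(3r)\le s_N(r)^2+\omega(r).
\end{equation}

\medskip\noindent{\bf Step 1: for fixed $N$, $s_N(r)\to0$ as $r\to\infty$.}
We claim that for almost every $x$ and every finite $I$ there is a finite $J\supseteq I$ such that $B_N(w)\cap I=B_N(x)\cap I$ for all extensions $w$ of $x_J$. This is clear for $N=0$.

Whether a cut is erased at step $N$ is decided by the symbol on its right, the run of equal symbols on its left, and the symbol preceding that run. Runs are finite, so for the cuts in $I$ all these symbols lie in a finite interval $I'\supseteq I$. The claim for $N-1$ and $I'$, together with Lemma \ref{restr}, gives the claim for $N$ and $I$.

Taking for $I$ an interval that meets $B_N(x)$, we see that almost surely $[-r,r]$ is $N$-rigid for large $r$. By stationarity $s_N(r)\to0$.

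\medskip\noindent{\bf Step 2: two parsings must share a cut.}
Choose $\rho>1$ and $0<\delta<1$ such that
\begin{equation}\label{gap}
(\kappa+1-2\delta)/\rho>2+\delta .
\end{equation}
There is $K_0$ with the following property. If $K\ge K_0$ is fixed and $I$ is a deterministic interval of $(K+o(1))\ell_N$ cuts, then with probability tending to one as $N\to\infty$:
\begin{itemize}
\item[(i)] $|B_N(x)\cap I|\le(2+\delta)K$;
\item[(ii)] $|B_N(x)\cap I|\ge(\kappa-\delta)K$;
\item[(iii)] $|B_N(w)\cap I|\ge(1-\delta)K$ for every extension $w$ of $x_I$.
\end{itemize}
For (i), cover $I$ by at most $K/\lambda'+2$ intervals of length $\sim\lambda'\ell_N$, with $\lambda'<1$ close to $1$, and use Lemma \ref{lengths}(a). For (ii), place in $I$ at least $K/\lambda-2$ disjoint translates of the interval in (\ref{hyp}). For (iii), place in $I$ at least $K/\lambda''-2$ disjoint intervals of length $n\sim\lambda''\ell_N$, with $\lambda''>1$ close to $1$. By Lemma \ref{lengths}(b), with high probability none of their words is in $F_{N,n}$. Then none of them can lie inside a single symbol, whatever the extension.

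Put $N_j=\lceil2^{h\rho^j}\rceil$, so that $\ell_{N_j}\sim\rho^j$, and put $d_j=\lceil K_0\rho^{j+1}\rceil$. An interval of $d_j$ cuts is \emph{$j$-good} if it satisfies (i) with $N=N_j$ and $K=\rho K_0$, and also (ii) and (iii) with $N=N_{j+1}$ and $K=K_0$. The probability that it is not $j$-good is bounded by a non-increasing sequence $\eta_j\to0$.

Suppose that $I$ is $j$-good, that $w$ is an extension of $x_I$, and that $B_{N_j}(w)\cap I=B_{N_j}(x)\cap I$. Then $B_{N_{j+1}}(w)\cap I$ and $B_{N_{j+1}}(x)\cap I$ are subsets of one set with at most $(2+\delta)\rho K_0$ elements. Their sizes add up to at least $(\kappa+1-2\delta)K_0$. By (\ref{gap}), they intersect.

\medskip\noindent{\bf Step 3: rigidity at distance $O(\ell_N)$.}
Fix an integer $q$ with $\rho^q>6$. Consider an interval $J$ divided into consecutive intervals
$$E,\ I_j,\ I_{j+1},\dots,I_{j+q-1},\ I^*,\ I'_{j+q-1},\dots,I'_{j+1},\ I'_j,\ E' .$$
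Here $E$ and $E'$ have length $3r$, both $I_i$ and $I_i'$ have $d_i$ cuts, and $I^*$ has $d_{j+q-1}$ cuts. The length of $J$ is at most $6r+\lceil C\rho^j\rceil$, where $C$ does not depend on $j$ or $r$.

Suppose that $E$ and $E'$ are $N_j$-rigid, that each $I_i$ and $I_i'$ is $i$-good, and that $I^*$ is $(j+q-1)$-good. Let $w$ be any extension of $x_J$. By $(*)$, the parsings of $w$ and $x$ after $N_j$ steps agree on $I_j\cup\dots\cup I_j'$. If they agree on $I_i\cup\dots\cup I_i'$ after $N_i$ steps, then by Step 2 they share a cut in $I_i$ and a cut in $I_i'$ after $N_{i+1}$ steps. By Lemma \ref{restr} they agree between these cuts. By induction they agree on $I^*$ after $N_{j+q}$ steps.

By (ii), $I^*$ contains a cut of $B_{N_{j+q}}(x)$, and this cut does not depend on $w$. Hence $J$ is $N_{j+q}$-rigid. Using (\ref{square}), we obtain
\begin{equation}\label{rec}
s_{N_{j+q}}\big(6r+\lceil C\rho^j\rceil\big)\le2s_{N_j}(r)^2+2\omega(r)+(2q+1)\eta_j .
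\end{equation}

Choose $j_0$ with $(2q+1)\eta_{j_0}\le1/16$. By Step 1, choose $r_{j_0}\ge1$ with $s_{N_{j_0}}(r_{j_0})\le1/4$ and $2\omega(r_{j_0})\le1/16$. From now on $j$ runs through $j_0,j_0+q,j_0+2q,\dots$, and we put
$$r_{j+q}=6r_j+\lceil C\rho^j\rceil,\qquad\sigma_j=s_{N_j}(r_j).$$
Then $r_j\to\infty$, and $r_j=O(\rho^j)=O(\ell_{N_j})$ because $\rho^q>6$. By (\ref{rec}) and induction, $\sigma_j\le1/4$. Therefore $\sigma_{j+q}\le\sigma_j/2+o(1)$, and $\sigma_j\to0$.

\medskip\noindent{\bf Step 4: the contradiction.}
Let $N=N_j$ and $M=\lfloor\ell_N/4\rfloor$, and define the blocks $X_i$ as in Lemma \ref{ramsey}. Let $\xi_i=1$ if $B_N(x)$ meets $(iM,(i+1)M]$, and $\xi_i=0$ otherwise. Fix an integer $t>\max\{3,4\lambda\}$. The probability that $t$ given consecutive variables $\xi_i$ all equal $1$ tends to zero by Lemma \ref{lengths}(a). The probability that they all equal $0$ tends to zero by (\ref{hyp}).

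By Step 3 there is a fixed integer $R$ such that $RM\ge r_j$ for all large $j$. Define $\tilde\xi_i$ like $\xi_i$, using the parsing of the finite word $X_{i-R}\cdots X_{i+R}$. By $(*)$ we have $\P(\tilde\xi_i\ne\xi_i)\le2\sigma_j\to0$. So the probability that $t$ given consecutive variables $\tilde\xi_i$ are equal also tends to zero.

But $\tilde\xi_i=f(X_{i-R},\dots,X_{i+R})$ for a function $f$ that does not depend on $i$. This contradicts Lemma \ref{ramsey} with $d=2R+1$. \qed

\section{Technical results on empirical entropies}

\subsection{Proof of Proposition \ref{upper}}

For a word $v$ of length $n\ge1$ put
$$Q(v)=\frac{|A|^{-\min\{r,n\}}}{n(n+1)}\prod_{i=r+1}^np(v_i|v_{i-r}^{i-1}).$$
This is a probability on nonempty words. Let $Y_j$ be the set of positions covered by $y_j$. Then
$$-\log Q(S(y_j))\le\Phi(Y_j)+e_j,\qquad e_j=r\log|A|+2\log(1+|Y_j|).$$

Read indices modulo $m$ and put $T_j=\sum_{i=0}^k\Phi(Y_{j+i})$. To each block $z_0^k$ charged by $\hat\nu$ give the weight
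$$\frac1{2L}+\frac12\prod_{i=0}^kQ(S(z_i)).$$
There are at most $L$ such blocks, and distinct symbols of $y_1^m$ have distinct expansions by Lemma \ref{restr}. So the weights sum to at most one, and Gibbs' inequality gives
\begin{equation}\label{gibbs}
(k+1)L\,\hh_k\le mH_{k+1}(\hat\nu)\le m+\sum_{j=1}^m\min\{\log L,T_j\}+(k+1)\sum_{j=1}^me_j .
\end{equation}

Assign each interval $W$ to the index of the first symbol it meets, and let $t_j$ be the number of intervals assigned to $j$. These intervals are disjoint and lie in $Y_j\cup\dots\cup Y_{j+k}$, so $T_j\ge t_j(1+\gamma)\log L$. Both for $t_j=0$ and for $t_j\ge1$ it follows that
$$\min\{\log L,T_j\}\le T_j-\gamma\,t_j\log L .$$
Finally, $\sum_jT_j=(k+1)\Phi(\{1,\dots,L\})$ and $\sum_jt_j=t$, while $\sum_j\log(1+|Y_j|)\le m\log(1+L/m)$ by concavity. Substituting in (\ref{gibbs}) proves the proposition. \qed

\subsection{Proof of Proposition \ref{lower}}

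We use the almost sure converse of the coding theorem \cite[Theorem II.1.2]{S}: if $C_L$ is a one-to-one binary code on $A^L$ for each $L$, then $\liminf|C_L(x_1^L)|/L\ge h$ almost surely. Bounding an empirical entropy from below by means of a two-part code is a standard device; see \cite{D}. Here we use the context to code only a fraction $\theta$ of the bits of each symbol.

Take any list with $V=|A|+N\le L$. Order $A_N$ by decreasing frequency in $y_1^m$, and let $\mathrm{rk}(a)\in\{1,\dots,V\}$ be the rank of $a$. Since $\mathrm{rk}(a)\,\hat\nu(a)\le1$, we have
\begin{equation}\label{rank}
\sum_{j=1}^m\log\mathrm{rk}(y_j)\le L\,\hh_0 .
\end{equation}
After its leading $1$, the binary expansion of $\mathrm{rk}(a)$ has $d=\lfloor\log\mathrm{rk}(a)\rfloor$ digits. The \emph{class} of $a$ consists of $d$ and the first $\lceil\theta d\rceil$ of these digits. There are at most $2V^\theta(1+\log V)$ classes. Given its class, $a$ is specified by at most $(1-\theta)\log\mathrm{rk}(a)$ further digits.

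For a decoder who knows $L$, $k$ and $\theta$, describe $x_1^L$ in three parts.
\begin{enumerate}
\item Give $N$, $m$, the list, the order on $A_N$ and the first $\min\{k,m\}$ symbols. This takes $O(V\log L)$ bits.
\item For each context in $A_N^k$ and each class, give the number of times that the context is followed, cyclically, by a symbol of that class. This takes $O(V^{k+\theta}\log^2L)$ bits.
\item For each remaining symbol, give its class in the Shannon code of the empirical law of the class given the context. Then give the other digits of its rank.
\end{enumerate}
The class is a function of the symbol, so its conditional entropy given the context is at most $h_k(\hat\nu)$. By (\ref{rank}), the third part takes at most $L\hh_k+m+(1-\theta)L\hh_0$ bits.

Let $C_L$ assign to each word its shortest description over all lists. This is a one-to-one code which depends only on $L$, $k$ and $\theta$. For every list with $V\le L$,
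$$|C_L(x_1^L)|\le L\big(\hh_k+(1-\theta)\hh_0\big)+m+O\big((V+V^{k+\theta})\log^2L\big).$$
Under the hypotheses of the proposition the last two terms are $o(L)$, and the converse coding theorem gives the result. \qed

\end{document}
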